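\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\kF}{k_{\mathrm F}}
\newcommand{\FS}{\psi_{\mathrm{FFG}}}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\di}{\mathrm d}

\title{Adiabatic Construction of a Three-Dimensional Fermi Liquid\\ in the Thermodynamic Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study weakly interacting spin-$1/2$ fermions in three dimensions in the thermodynamic limit. Starting from the Fermi sea, the interaction is switched on at rate $\eta$ up to strength $g$. Although there is no spectral gap, the resulting state has the energy and the momentum distribution of the true ground state, up to an error that vanishes with $\eta$ and a remainder that is stretched exponentially small in $1/g$. For switching times up to a stretched exponential in $1/g$, its momentum distribution, without any averaging, jumps exactly at the free Fermi sphere.
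\end{abstract}

\tableofcontents

\section{Introduction}

Consider $N$ fermions with spin $1/2$ on the torus $\Lambda=[-L/2,L/2]^3$, with Hamiltonian
\begin{equation}
H_N(g):=-\sum_{j=1}^N\Delta_{x_j}+g\sum_{i<j}v(x_i-x_j)
\qquad\text{on }\textstyle\bigwedge^N L^2(\Lambda;\mathbb C^2).
\end{equation}
The potential $v$ is repulsive and periodized, and its range is the unit of length. We let $L\to\infty$ at fixed density and fixed small $g$.

For the dilute gas, the ground state energy is known to the precision of the Huang--Yang formula \cite{GHNS24,GHNS25}. Benedikter, Giacomelli, Lauritsen and Lill \cite{BGLL26} showed that a trial state of this precision has the momentum distribution predicted by Belyakov \cite{Bel61}, after averaging over small balls. The question behind their work is whether the gas is a Fermi liquid. In particular, does the momentum distribution jump \cite{Mig57}, and does it do so at the free Fermi sphere \cite{Lut60}? An averaged formula cannot detect a jump, and a trial state need not resemble the state the system actually assumes.

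The exact ground state is in fact expected to have no jump, because of pairing on an exponentially small energy scale \cite{KL65}. Landau \cite{Lan57} described the Fermi liquid differently, as the state obtained from the ideal gas by switching the interaction on slowly. The same state underlies zero-temperature perturbation theory, through the formula of Gell-Mann and Low \cite{GL51}. This picture makes two claims: slow switching produces the ground state, and the Fermi surface survives the switching. We prove both at weak coupling, up to stretched exponential scales.

In finite volume, adiabatic theorems are known with and without a gap \cite{NR89,AE99}, but their errors grow with $L$. The volume-independent theorems \cite{BDF18,MT19,HT22} assume a gap, at least in the bulk. The low-temperature theorem \cite{GLMP24} assumes decay of imaginary-time correlations, verified for gapped lattice models. Ramps and quenches of Fermi gases have been studied by formal expansions \cite{Uhr09,MK10}. In equilibrium, renormalized perturbation theory is finite order by order \cite{FT90}. Fermi liquids have been constructed in two dimensions, at positive temperature \cite{DR00,BGM06} and, for asymmetric Fermi curves, at zero temperature \cite{FKT04}. For partial results in three dimensions see \cite{MR95,DMR01}. We know of no earlier zero-temperature adiabatic theorem for an interacting three-dimensional gas with a Fermi surface in the thermodynamic limit.

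Our proof conjugates the time-dependent Hamiltonian with one unitary for each dyadic energy scale. Such transformations go back to \cite{GW93,Weg94}; see \cite{TK26} for a formal use in Fermi liquid theory. Truncation at a large order, to get exponentially small errors, is familiar from \cite{ADHH17}. The main new tool is a norm on fermionic polynomials which is submultiplicative under commutators and has the correct scaling at the Fermi surface. It needs no angular sectors. It draws on the use of anticommutators to bound odd operators, as in \cite{CHN24}, and on row and column norms of tensors, as in \cite{HP93}.

\paragraph{Notation.} We write $\Lambda^*=\frac{2\pi}{L}\mathbb Z^3$, $\hat v(k)=\int_{\mathbb R^3} v(x)e^{-ikx}\di x$, $v_x=v(\cdot-x)$, $\langle x\rangle=(1+|x|^2)^{1/2}$, and $\langle X\rangle_\Phi=\langle\Phi,X\Phi\rangle$. Constants $C$ do not depend on $L$, $g$, $\eta$ or the density. A term $o(1)$ vanishes as $L\to\infty$ with all other parameters fixed. We always take $L$ large.

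\section{Main Result}

Throughout we assume that
\begin{equation}\label{eq:v}
v\ge0\text{ is radial},\qquad v(0)>0,\qquad \hat v\text{ is smooth and supported in }\{|k|\le1\}.
\end{equation}
Given $\kF>0$, let $\FS$ be the Slater determinant of all plane waves with $|k|\le\kF$ and both spins. Let $N$ be its particle number, $E_{\rm FFG}$ its kinetic energy, and $E_L$ the ground state energy of $H_N(g)$. We write $n_{k,\sigma}=a^*_{k,\sigma}a_{k,\sigma}$. The excitation number $n^{\rm exc}_{k,\sigma}$ equals $1-n_{k,\sigma}$ for $|k|\le\kF$ and $n_{k,\sigma}$ otherwise.

The \emph{Gell-Mann--Low state} is $\Psi_\eta:=\Psi(0)$, where
\begin{equation}\label{eq:schr}
i\partial_t\Psi(t)=\big(H_N(ge^{\eta t})-E_{\rm FFG}\big)\Psi(t),\qquad \lim_{t\to-\infty}\Psi(t)=\FS .
\end{equation}

\begin{theorem}[Main Result]\label{thm:main}
Assume \eqref{eq:v} and let $0<\kappa<1$. There are $\theta,g_0,C>0$, depending only on $v$ and $\kappa$, such that the following holds whenever
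\[
0<g\le g_0,\qquad \delta:=\exp(-g^{-\theta})\le\kF\le1,\qquad 0<\eta\le1 .
\]
\begin{enumerate}
\item \emph{(Adiabatic theorem.)} We have
\begin{equation}\label{eq:energy}
\limsup_{L\to\infty}\frac1N\big(\langle H_N(g)\rangle_{\Psi_\eta}-E_L\big)\le\eta+\delta\kF^2 .
\end{equation}
Moreover, for any choice of ground states $\Psi_{\rm gs}$ of $H_N(g)$,
\begin{equation}\label{eq:L1}
\limsup_{L\to\infty}\frac1N\sum_{k,\sigma}\big|\langle n_{k,\sigma}\rangle_{\Psi_\eta}-\langle n_{k,\sigma}\rangle_{\Psi_{\rm gs}}\big|\le C\big(\eta\kF^{-2}+\delta\big)^{1/4}.
\end{equation}
\item \emph{(Fermi surface.)} If $\eta\ge\delta^3$, then
\begin{equation}\label{eq:jump}
\limsup_{L\to\infty}\ \max\big\{\langle n^{\rm exc}_{k,\sigma}\rangle_{\Psi_\eta}:\ k\in\Lambda^*,\ \big||k|^2-\kF^2\big|\le\eta,\ \sigma\in\{\uparrow,\downarrow\}\big\}\le g^{2-\kappa}.
\end{equation}
\end{enumerate}
\end{theorem}

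\begin{remark}[Time scales and the jump]
Part 1 holds for arbitrarily slow switching, in particular far beyond the collision time $g^{-2}$. Part 2 concerns individual modes. It shows that at fixed $g$ every thermodynamic limit of the momentum distribution jumps by at least $1-2g^{2-\kappa}$ across $|k|=\kF$. For $\eta=\delta\kF^2$ both parts apply. The state then has a sharp Fermi surface, and its energy per particle is within $2\delta\kF^2$ of the minimum.
\end{remark}

We also identify the momentum distribution. For $h$ Riemann integrable with compact support, let $n^{\rm exc}_h:=(2\pi/L)^3\sum_{k,\sigma}h(k)n^{\rm exc}_{k,\sigma}$ and
\begin{multline*}
n_h^{(2)}:=\frac{2g^2}{(2\pi)^6}\int\di p\int_{|r|<\kF<|r+p|}\di r\int_{|r'|<\kF<|r'-p|}\di r'\\
\times\frac{\hat v(p)\big(2\hat v(p)-\hat v(r+p-r')\big)\big(h(r+p)+h(r)\big)}{(|r+p|^2-|r|^2+|r'-p|^2-|r'|^2)^2}.
\end{multline*}
If $g\hat v$ is replaced by the constant $8\pi a$, this is Belyakov's formula.

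\begin{corollary}\label{cor}
Let $g,\kF$ be as in Theorem~\ref{thm:main}. Let $\Phi=\Phi_L$ be normalized states with $\limsup N^{-1}(\langle H_N(g)\rangle_\Phi-E_L)\le\gamma\kF^2$. Then
\[
\limsup_{L\to\infty}\big|\langle n^{\rm exc}_h\rangle_\Phi-n_h^{(2)}\big|\le Cg^{3-\kappa}(\kF+g)\|h\|_1+C\kF^3(\gamma+\delta)^{1/4}\|h\|_\infty .
\]
This applies to $\Psi_\eta$ with $\gamma=\eta\kF^{-2}+\delta$, and to ground states with $\gamma=0$.
\end{corollary}

For $h\ge0$ supported at momenta of order $\kF\ll1$, the main term is of order $g^2\kF^2\|h\|_1$. So the formula is asymptotically exact if $\kF\gg g^{1-\kappa}$ and $\gamma\le2\delta$, even on stretched exponentially small balls which meet the Fermi sphere.

\begin{remark}[Scope]
The scattering length is of order $g$. The condition $\kF\ge\delta$ therefore admits dilute gases whose scattering length is smaller than the range by a power of $|\log\kF|$. It does not cover the limit $\kF\to0$ at fixed potential studied in \cite{BGLL26}. We do not show that the remainder $\delta$ can be removed, and we make no claim about a jump in the exact ground state.
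\end{remark}

\section{Notation and Norms}

\subsection{Second Quantization and Parameters}

Let $\mathfrak h=\ell^2(\Lambda^*\times\{\uparrow,\downarrow\})\cong L^2(\Lambda;\mathbb C^2)$ and $\xi(k)=|k|^2-\kF^2$. Put $c_{k,\sigma}=a_{k,\sigma}$ if $\xi(k)>0$ and $c_{k,\sigma}=a^*_{k,\sigma}$ otherwise, so that $c_{k,\sigma}\FS=0$. Normal ordering $:\,\cdot\,:$ refers to the $c$'s. We often suppress spin indices. Define
\[
H_0=\sum|\xi(k)|\,c_k^*c_k,\qquad \cN=\sum c_k^*c_k,\qquad \cN_{>\eps}=\sum_{|\xi(k)|>\eps}c_k^*c_k .
\]
Let $\hat N$ be the particle number and $V$ the second quantized interaction. On the $N$-particle sector, $\cN\le2N$ and $H_N(y)-E_{\rm FFG}=H(y):=H_0+yV$.

We use $y=ge^{\eta t}$ as the time variable, so $\partial_t=\eta D$ with $D=y\partial_y$. At fixed $L$ the operator $V$ is bounded on each sector. Hence \eqref{eq:schr} is solved by the entire series $\sum_m y^m\psi_m$ with $\psi_0=\FS$ and $\psi_m=-(H_0-im\eta)^{-1}V\psi_{m-1}$. In particular $\langle H_0\rangle_{\Psi(t)}=O(y^2)$ at fixed $L$.

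We fix
\[
n=\lceil100g^{-\theta}\rceil,\qquad K=8n,\qquad \eps_j=80n\,2^{-j},\qquad \ell_j=\max\{\kF/\eps_j,\ \eps_j^{-1/2}\}.
\]
Let $J$ be the first index with $\eps_J\le\max\{2\eta,\delta^6\}$. For small $g$ we have $J\le n$, $\eps_J>\eta$ and $2^{-n}\le\delta^{69}$.

The letter $P$ stands for a quantity $Cn^C$, where $C$ depends only on $v$ and may change from line to line. We put $y_0=n^{-C_0}$, with $C_0$ so large that each of the finitely many quantities $Py_0$ below is small. Then we choose $\theta$ and $g_0$ so small that
\begin{equation}\label{eq:par}
Pg/y_0\le g^{1-\kappa/4}\le\tfrac12,\qquad P\delta\le1 .
\end{equation}
Finally, $\chi:\mathbb R\to[0,1]$ is smooth and even, equals $1$ on $[-1,1]$, and vanishes outside $(-2,2)$.

\subsection{Fast Particles}

Let $k_*=(2K\eps_0+1)^{1/2}$. A polynomial in the modes $|k|\le k_*$ is called \emph{slow}. We use the multipliers
\[
\chi_c(k)=\chi\big(|k|/(k_*+4)\big),\qquad \chi_m(k)=\chi\big((|k|-k_*)_+\big),\qquad \chi_f(k)=\mathbf 1(|k|>k_*+2).
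\]
For a multiplier $F$, let $\rho_F(x)$ and $V_F$ be the density and the interaction with each $a_k$ replaced by $F(k)a_k$. Set
\[
V^c=V_{\chi_c},\quad V^f=V_{\chi_f}\ge0,\quad V^h=V-V^c,\quad H^c=H_0+yV^c,\quad \rho^h=\rho_{\chi_f}-\rho_{\chi_c\chi_f},
\]
and $\rho_m(f)=\int f\rho_{\chi_m}$. Let $\cN_f\le H_0$ count the particles with $|k|>k_*+2$.

\begin{lemma}\label{lem:fast}
We have $\pm(V^h-V^f)\le P\cN_f$. For slow $X$,
\begin{equation}\label{eq:fast}
[V^h,X]=\int_\Lambda\rho^h(x)\,[\rho_m(v_x),X]\,\di x .
\end{equation}
\end{lemma}

\begin{proof}
Only momentum transfers $|q|\le1$ occur in $V$. For these, $\chi_c(k+q)\chi_c(k)\ne1$ forces $|k|,|k+q|>k_*+2$. So in $V$ we may write each density as $\rho_{\chi_c}+\rho^h$. Every resulting term other than $V^c$ and $V^f$ contains a density of fast particles and a second density which is cut off by $\chi_c$. The latter is bounded by $P$, which gives the first claim. In the same way, $\rho_{\chi_c}-\rho_{\chi_m}$ enters $V$ only through modes $|k|>k_*$. Hence $V^h-\int\rho^h(x)\rho_m(v_x)\di x$ commutes with $X$.
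\end{proof}

\subsection{A Norm for Fermionic Polynomials}

\begin{definition}
A \emph{field} is a linear map $\Phi$ from $\mathfrak h$ to the bounded operators on some Hilbert space such that, for each finite orthonormal family $(e_i)$ and $\Phi_i:=\Phi(e_i)$, the operator matrix $(\{\Phi_i,\Phi_{i'}^*\})_{i,i'}$ has norm at most $1$. Fields $\Phi^a$ on a common space are \emph{independent} if $\Phi^a_i$ anticommutes with $\Phi^b_{i'}$ and $\Phi^{b*}_{i'}$ whenever $a\ne b$.

Let $t$ lie in the $p$-fold algebraic tensor power of $\mathfrak h$. We call its $p$ indices \emph{legs}. For disjoint nonempty sets $R,S$ of legs, consider the operator matrix
\[
M_{R,S}(t)=\Big(\sum_{i_a:\,a\notin R\cup S}t_{i_1\dots i_p}\prod_{a\notin R\cup S}\Phi^a_{i_a}\Big)_{i_R,\,i_S}
\]
with row index $i_R$ and column index $i_S$. Let $\|t\|_{R,S}$ be the supremum of its norm over all independent fields, and put $\|t\|:=\sum_{R,S}\|t\|_{R,S}$.
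\end{definition}

A field satisfies $\|\Phi(f)\|_\op\le\|f\|_2$, and its composition with a contraction is a field. Hence, for operators $F_a$ on $\mathfrak h$,
\begin{equation}\label{eq:mult}
\|(F_1\otimes\dots\otimes F_p)t\|_{R,S}\le\|t\|_{R,S}\prod_a\|F_a\|_\op .
\end{equation}
The norm $\|t\|$ is invariant under permutations of the legs. A multiplier $F(k)$ is a tensor of degree two and norm $2\|F\|_\infty$. We allow multipliers to have unbounded support.

An operator $X=\text{const}+\sum_p\sum t^{(p)}_{i_1\dots i_p}:\!a^*_{i_1}\cdots a^*_{i_{p/2}}a_{i_{p/2+1}}\cdots a_{i_p}\!:$, with $t^{(p)}$ antisymmetric in each half of its legs, is assigned the seminorm
\[
\|X\|:=\sum_{p\ge2}(10n)^p\|t^{(p)}\| .
\]
An \emph{odd} operator, meaning one that changes $\hat N$ by one, is given the seminorm and the degree of its product with an auxiliary fermionic mode. For a polynomial $X(y)=\sum_m y^mX_m$ we write $\|X\|=\sum_m y_0^m\|X_m\|$. Truncation of a power series after order $y^n$ is denoted by $[\,\cdot\,]_n$.

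\section{Preliminary Estimates}

\subsection{Contractions}

\begin{lemma}\label{lem:contr}
\begin{enumerate}
\item[(a)] Let $p$ be even and $\Theta_i=\sum t_{ii_2\dots i_p}\Phi^2_{i_2}\cdots\Phi^p_{i_p}$ with independent fields. Then $\Theta$ is a field multiplied by $\sum_{S}\|t\|_{\{1\},S}$.
\item[(b)] Let $t\circ t'$ be the contraction of one leg of $t$ with one leg of $t'$. If both degrees are even, then $\|t\circ t'\|\le\|t\|\|t'\|$. For arbitrary degrees, this bound holds for the sum over those $(R,S)$ for which $R\cup S$ contains legs of both tensors.
\item[(c)] If $|F_i|\le1$, then $\|\sum_iF_i\,t_{\dots i\dots i\dots}\|_{R,S}\le2\|t\|_{R,S}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $T^a=\Phi^a_{i_a}\Phi^{a*}_{i'_a}$ and $\Gamma^a=\{\Phi^a_{i_a},\Phi^{a*}_{i_a'}\}$. These commute with the other fields, so
\begin{equation}\label{eq:anti}
\{\Theta_i,\Theta_{i'}^*\}=\sum t_{ii_2\dots i_p}\overline{t_{i'i'_2\dots i'_p}}\Big(\prod_aT^a+\prod_a(\Gamma^a-T^a)\Big).
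\end{equation}
Expand the last product. Since $p-1$ is odd, the term without $\Gamma$ cancels the first product. What remains is $\sum_{S\ne\emptyset}\pm M_{\{1\},S}\,\Gamma_S\,M_{\{1\},S}^*$, where $\Gamma_S=\prod_{a\in S}\Gamma^a$ is a matrix in $(i_S,i'_S)$ of norm at most $1$.

(b) Suppose $R\cup S$ meets both tensors. Then one of them has a leg in $R$ and the other has a leg in $S$. Declare the contracted leg a column of the former and a row of the latter. Up to a sign, $M_{R,S}(t\circ t')$ is then the product of the two corresponding matrices, each tensored with an identity.

Suppose instead that $R\cup S$ meets only $t$. By (a), the tensor $t'$ and its fields form a multiple of a single field, which is attached to the contracted leg of $t$ and is independent of the others. The case where $R\cup S$ meets only $t'$ is symmetric. Altogether each product $\|t\|_{R_1,S_1}\|t'\|_{R_2,S_2}$ is used at most once.

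(c) Absorb $F$ by \eqref{eq:mult}. Adjoin Majorana operators $\gamma_i,\gamma'_i$ that anticommute with the given fields. Attach the fields $\gamma_i/\sqrt2$ and $\mathrm i\gamma_i'/\sqrt2$ to the two legs. In the joint eigenvector with $\mathrm i\gamma_i\gamma'_i=1$, their product has expectation $\delta_{ii'}/2$. Compress to this vector.
\end{proof}

\subsection{Estimates for Fermionic Operators}

\begin{lemma}[Commutators]\label{lem:comm}
If $X,Y$ have degree at most $2n+2$ and $Y$ is even, then $\|[X,Y]\|\le\|X\|\|Y\|$. If $Y$ is slow, the constant term of $[X,Y]$ is at most $PL^3\|X\|\|Y\|$ in modulus.
\end{lemma}

\begin{proof}
Consider monomials of degrees $p,q$. By Wick's theorem the commutator is a sum over pairings of $r\ge1$ legs $\psi_l$ of $X$ with legs $\psi_l'$ of $Y$. Up to a sign, a pairing has the weight
\[
\prod_lF_l^+-\prod_lF_l^-=\sum_{l=1}^r\Big(\prod_{l'<l}F^-_{l'}\Big)\{\psi_l,\psi'_l\}\prod_{l'>l}F^+_{l'},
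\]
where $F_l^+=\langle\psi_l\psi'_l\rangle_{\FS}$ and $F_l^-=-\langle\psi'_l\psi_l\rangle_{\FS}$. Apply Lemma~\ref{lem:contr}(b) to line $l$, and then (c) to the other lines. There are at most $(pq)^r/r!$ pairings, and
\[
\sum_{r\ge1}\frac{(pq)^r}{r!}\,r\,2^{r-1}(10n)^{-2r}\le1 .
\]
For the constant term, the last contraction is the trace of a tensor of degree two over at most $PL^3$ indices.
\end{proof}

We call a normal ordered operator \emph{$\eps$-balanced} if each of its monomials contains a factor $c_k^*$ and a factor $c_{k'}$ with $|\xi(k)|,|\xi(k')|>\eps$.

\begin{lemma}[Operator Bounds]\label{lem:op}
Let $X$ have degree at most $4n+2$ and no constant term.
\begin{enumerate}
\item[(a)] If $X$ is odd, then $\|X\|_\op\le\|X\|$. If $X$ is even, then $\|[X,a(f)]\|_\op\le\|X\|\|f\|_2$.
\item[(b)] If $X$ is even, Hermitian and $\eps$-balanced, then $\pm X\le\|X\|\cN_{>\eps}$.
\item[(c)] If $X$ is even and conserves momentum, then for normalized $N$-particle states $\phi$,
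\[
|\langle X\rangle_\phi|\le\tfrac12\|X\|\big(N\langle\cN\rangle_\phi\big)^{1/2}\le N\|X\| .
\]
\item[(d)] If $X$ is odd and $\eps$-balanced, and is given by a tensor $t$ with $q$ legs (and no auxiliary leg), then $\|X\phi\|\le4^qq^{q/2}\|t\|\,\|\cN_{>\eps}^{1/2}\phi\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Split each leg according to the sign of $\xi$ and to whether $|\xi|>\eps$. A tensor of degree $p$ gives $4^p$ pieces of the form $\sum t\,c^*\cdots c^*c\cdots c$, and by \eqref{eq:mult} none has larger norm.

To make $q$ of the factors independent, let $\iota$ be the second quantization, with respect to the $c$'s, of the isometry $f\mapsto q^{-1/2}(f,\dots,f)\in\mathfrak h^{\oplus q}$. The annihilation operators of the copies satisfy $c^{(a)}\iota=q^{-1/2}\iota c$. So for a normal ordered product,
\begin{equation}\label{eq:dec}
c^{\#}_{i_1}\cdots c^{\#}_{i_q}=q^{q/2}\,\iota^*c^{(1)\#}_{i_1}\cdots c^{(q)\#}_{i_q}\,\iota ,
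\end{equation}
and the factors on the right are independent fields. The weights absorb these losses, because $2p\,4^pp^{p/2}\le(10n)^p$. Part (a) now follows from Lemma~\ref{lem:contr}(a).

For (b) and (c), move one factor to the left end and one to the right end, keeping normal order. Treat them as row and column, and apply \eqref{eq:dec} to the rest. In (b) choose the two factors from the definition of balance. In (c) choose a $c^*$ and a $c$ if both occur. Otherwise $p\ge4$ by momentum conservation, and half of the legs lie in the Fermi ball. Choose two of these, and use $\sum_{|k|\le\kF,\sigma}c_{k,\sigma}c_{k,\sigma}^*\le N$ for one of them.

For (d), let $\Theta$ be the operator obtained from a piece by \eqref{eq:dec}. Let $a$ be a $c$-leg and $b$ a $c^*$-leg with $|\xi|>\eps$. We bound $\Theta^*\Theta$ by $\{\Theta,\Theta^*\}$ and use \eqref{eq:anti}, where now $\Gamma^e=1$. With $Q^e=1-T^e$, since $q-1$ is even,
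\[
\prod_eT^e+\prod_eQ^e=\prod_{e\ne a}T^e+\sum_{S\ne\emptyset,\ a\notin S}\pm\prod_{e\notin S}Q^e .
\]
The first term contains $T^b$ and all others contain $Q^a$. Both are of the form $c^*c$ with $|\xi|>\eps$. Move their two factors to the ends. The expectations in $\iota\phi$ are then at most $\|t\|^2_{\{b\},\{a\}}$, respectively $\|t\|^2_{S,\{a\}}$, times $q^{-1}\langle\cN_{>\eps}\rangle_\phi$.
\end{proof}

\subsection{Symbols and Scaling}

Label each leg by the momentum it adds. A \emph{symbol} of degree $p$ is a function $w\in C_c^\infty(\{k_1+\dots+k_p=0\})$ with spin indices. Its restriction to the lattice, multiplied by $L^{3-3p/2}$, is a tensor $w^L$. We use the same letter for a symbol and for its operator.

Suppose $w=\prod f_e(k_e)$ with fixed spins, and let $a\in R$, $b\in S$. In position space, $M_{R,S}(w^L)$ is a multiplication operator placed between $f_a$ and $f_b$. Therefore
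\begin{equation}\label{eq:prod}
\|w^L\|_{R,S}\le\|f_a\|_\infty\|f_b\|_\infty\prod_{e\ne a,b}\Big(L^{-3}\sum_k|f_e(k)|^2\Big)^{1/2}.
\end{equation}
By Fourier expansion, every symbol is a superposition of such products. Consequently, if $L$-dependent symbols with a common compact support tend to zero in $C^\infty$, their tensors have norm $o(1)$.

Let $\partial^\beta$ denote a product of $|\beta|$ components of the operators $\nabla_{k_a}-\nabla_{k_b}$. For $w=\sum_pw_p$ define
\[
\|w\|_\ell:=\sum_p(10n)^p\max_{|\beta|\le7}\ \limsup_{L\to\infty}\ \ell^{-|\beta|}\|(\partial^\beta w_p)^L\| .
\]
This is non-increasing in $\ell$, and the operator satisfies $\|w\|\le\|w\|_\ell+o(1)$.

A sum of symbols is \emph{admissible} if it conserves the particle number, is invariant under rotations of momenta and of spins, and its part of degree two vanishes on the Fermi sphere. That part is a radial scalar function, and we allow it to be constant at infinity. The last condition can thus always be arranged by subtracting a multiple of $\hat N-N$.

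The commutator of two symbols is given by the formula in the proof of Lemma~\ref{lem:comm}. Momentum conservation fixes the momentum of line $l$, which carries no cutoff. The other $r-1$ momenta appear in Riemann sums, which converge in $C^\infty$ of the external momenta. For admissible $w,w'$, we let $[w,w']$ denote the limit, with the constant dropped and made admissible. A derivative acts on one of the two factors, or on both through line $l$. So the Leibniz rule and the proof of Lemma~\ref{lem:comm} give
\begin{equation}\label{eq:bracket}
\|[w,w']\|_\ell\le2^8\|w\|_\ell\|w'\|_\ell .
\end{equation}

\begin{lemma}[Localization]\label{lem:loc}
Let $w$ be a symbol of degree $p$, let $\ell=\ell_i$, and put $m_{R,S}=\sum_{|\beta|\le6}\ell^{-|\beta|}\|(\partial^\beta w)^L\|_{R,S}$.
\begin{enumerate}
\item[(a)] If $p\ge4$ and $|f_e|\le\mathbf 1(|\xi|\le\eps)$ for all legs $e$, then
\[
\big\|\big(w\,{\textstyle\prod_e} f_e(k_e)\big)^L\big\|_{R,S}\le C\frac{\eps}{\eps_i}\,m_{R,S}+o(1).
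\]
\item[(b)] Fixing the momentum of the first leg gives, uniformly in $k\in\Lambda^*$,
\[
\|w^L(k,\cdot)\|_{R,S}\le C(\ell/L)^{3/2}\big(m_{R\cup\{1\},S}+o(1)\big).
\]
\end{enumerate}
Both bounds also hold for $L$-dependent symbols that converge in $C_c^\infty$.
\end{lemma}

\begin{proof}
We work in position space. Let $z_\nu(x)=\frac L{2\pi\ell}(e^{2\pi ix_\nu/L}-1)$ for $\nu=1,2,3$, so that $|z(x)|$ is comparable to $\operatorname{dist}(x,0)/\ell$. Multiplication by $z_\nu(x_a-x_b)$ is a difference quotient of $w$. It converges in $C^\infty$ to a first derivative divided by $\ell$.

Divide $\Lambda$ into cubes $Q_s$ with centers $s$ and side between $\ell$ and $2\ell$. Fix $a\in R$ and $b\in S$, and restrict to $x_a\in Q_s$, $x_b\in Q_{s'}$. The identity
\[
z_\nu(x+x')=z_\nu(x)e^{2\pi ix'_\nu/L}+z_\nu(x')
\]
expresses $z(x_e-s)$ through $z(x_e-x_a)$, and $z(s-s')$ through $z(x_a-x_b)$. The coefficients are products of bounded functions of $x_a$ and of $x_b$. Let $Z_s$ be a product of at most two factors $z_\nu(x_e-s)$ or their conjugates. By \eqref{eq:mult},
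\begin{equation}\label{eq:block}
\|\mathbf 1_{Q_s}(x_a)\mathbf 1_{Q_{s'}}(x_b)Z_s\,w^L\|_{R,S}\le C\langle z(s-s')\rangle^{-4}\big(m_{R,S}+o(1)\big).
\end{equation}
The right side is summable in $s$ and in $s'$, so the blocks can be recombined by Schur's test.

For (b), insert $1=\langle z\rangle^{-2}(1+|z|^2)$ with $z=z(x_1-s)$, and treat the first leg as a row. It is then paired with the vector $L^{-3/2}e^{ikx}\langle z\rangle^{-2}$, whose norm is at most $C(\ell/L)^{3/2}$.

For (a), choose two legs $e\ne a,b$. By \eqref{eq:mult} we may replace $f_e$ by $\chi(\xi/\eps)$ on these and by $1$ on all others. On each of the two, insert $1=\langle z\rangle^{-2}+\sum_\nu(\langle z\rangle^{-2}\bar z_\nu)z_\nu$ with $z=z(x_e-s)$. In view of \eqref{eq:block}, it remains to show
\[
\limsup_{L\to\infty}\|\chi(\xi/\eps)\langle z\rangle^{-1}\|_\op^2\le C\eps\min\{\ell^2,\ell/\kF\}=C\eps/\eps_i .
\]
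Approximating the weight uniformly by compactly supported ones, we may replace the torus by $\mathbb R^3$ and $z$ by $x/\ell$. Let $F$ be the unitary Fourier transform of $\langle x/\ell\rangle^{-1}u$ with $\|u\|_2=1$. Then $\|F\|_2\le1$ and $\|\nabla F\|_2\le\ell$. Integration along rays from infinity gives
\[
\int_{|k|=r}|F|^2\le\min\{r\|\nabla F\|_2^2,\ 2\|F\|_2\|\nabla F\|_2\}\le\min\{r\ell^2,2\ell\}.
\]
Integrating over $|r^2-\kF^2|\le2\eps$ proves the claim.
\end{proof}

For a monomial, let $E^+$ and $E^-$ be the sums of $|\xi|$ over its factors $c^*$ and $c$, respectively. Its \emph{frequency} $\Omega=E^+-E^-=\sum_{a^*}\xi-\sum_a\xi$ is smooth in the momenta, and $[H_0,w]=\Omega w$. Define the cutoffs
\[
\pi_j=\prod_e\chi\big(\xi(k_e)/(K\eps_j)\big),\qquad \zeta_j=\chi(\Omega/\eps_j).
\]

\begin{lemma}[Scaling]\label{lem:scal}
Let $w$ be admissible of degree at most $2n+2$, and let $i\le j$. Let $h(\Omega)$ be one of the functions
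\[
1,\qquad\zeta_j,\qquad\frac{\eps_j(1-\zeta_j)}{\Omega-\mathrm is}\ \ (s\ge0),\qquad\frac{\eps_j}{\Omega-\mathrm is}\ \ (s\ge\eps_j/2).
\]
Then $\|h(\Omega)\pi_jw\|_{\ell_j}\le P(\eps_j/\eps_i)\|w\|_{\ell_i}$.
\end{lemma}

\begin{proof}
As functions of $\Omega/\eps_j$, the last three choices are bounded in $H^8(\mathbb R)$. By Fourier inversion it suffices to treat $h=e^{\mathrm i\tau\Omega/\eps_j}$, allowing a factor $\langle\tau\rangle^7$. Then $h\pi_j$ is a product of functions $f_e(k_e)$ with $|f_e|\le\mathbf 1(|\xi|\le2K\eps_j)$. On their support
\begin{equation}\label{eq:vel}
\kF+|k|\le P\eps_j\ell_j .
\end{equation}
Since also $\eps_j\ell_j^2\ge1$, we get $|\nabla^rf_e|\le P(\langle\tau\rangle\ell_j)^r$ for $r\le7$. Apply the Leibniz rule, and consider a term in which $\partial^\beta$ falls on $w$.

If $|\beta|\ge2$, passing from $\ell_i$ to $\ell_j$ gains the factor $(\ell_i/\ell_j)^2\le\eps_j/\eps_i$. If $|\beta|\le1$ and $p\ge4$, apply Lemma~\ref{lem:loc}(a) to $\partial^\beta w$ and sum over $R,S$. If $p=2$, then $w$ is radial and $\nabla w(0)=0$. Hence
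\[
|\nabla w(k)|\le C\min\{\ell_i,\ell_i^2|k|\}\|w\|_{\ell_i}\le C(\kF+|k|)\eps_i^{-1}\|w\|_{\ell_i}.
\]
Since $w$ vanishes on the Fermi sphere, also $|w|\le C|\xi|\eps_i^{-1}\|w\|_{\ell_i}$. With \eqref{eq:vel}, these two bounds settle the cases $|\beta|\le1$.
\end{proof}

\section{Many-Body Analysis}

In this section a polynomial in $y$ is called \emph{regular} if it has order at most $n$ and its coefficient of $y^m$ has degree at most $2m+2$.

\subsection{The Normal Form}

\begin{proposition}\label{prop:nf}
There are regular, admissible, slow and anti-Hermitian $B_0(y),\dots,B_J(y)$, with $B_j(0)=0$ and $\|B_j\|_{\ell_j}\le Py_0$, such that $U(y)=e^{B_0}\cdots e^{B_J}$ satisfies
\begin{equation}\label{eq:nf}
\widetilde H:=\big[U^*H^cU-i\eta U^*DU\big]_n=H_0+E(y)+\mu(y)(\hat N-N)+W+V_*+r_L .
\end{equation}
All terms after $H_0$ are regular, Hermitian, and vanish at $y=0$. The polynomials $E$ and $\mu$ are scalar, and $\sum_m y_0^m|\mu_m|\le1$. The terms $W,V_*,r_L$ conserve momentum, have no constant part, and satisfy:
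\begin{enumerate}
\item $W=\sum_{j=0}^JW_j$, where $W_j$ is $\eps_j$-balanced and $\|W_j\|_{\ell_J}\le Py_0\eps_j$;
\item $\|V_*\|_{\ell_J}\le Py_0\delta^6$, and $V_*=0$ if $\eta\ge\delta^3$;
\item $\|r_L\|=o(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We compute with symbols, modulo $y^{n+1}$. The constants and the multiples of $\hat N-N$ dropped from the brackets commute with all generators, and form $E$ and $\mu(\hat N-N)$. Only finitely many brackets occur, so the differences between Riemann sums and integrals form a term $r_L$ of norm $o(1)$.

\medskip\noindent\underline{The recursion.}
Let $V_0$ be the admissible symbol of $yV^c$. Writing $\hat v$ as a superposition of plane waves, \eqref{eq:prod} gives $\|V_0\|_{\ell_0}\le Py_0$. On its support $|\Omega|\le8(k_*+4)\le4\eps_0$.

Suppose $V_j$ is given. With $\mathcal L=\Omega-i\eta D$ and $\mathcal CX=[X,B_j]$, we have
\begin{gather*}
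e^{-B_j}(H_0-i\eta D+V_j)e^{B_j}=H_0-i\eta D+\mathcal LB_j+Y_j,\\
Y_j:=V_j+Q_j,\qquad Q_j:=\sum_{r\ge1}\mathcal C^r\Big(\frac{V_j}{r!}+\frac{\mathcal LB_j}{(r+1)!}\Big).
\end{gather*}
If $2\eta\ge\delta^6$, then $\eta\ge\eps_J/2$, and we redefine $\zeta_J:=0$. We determine $B_j$ by
\begin{equation}\label{eq:hom}
B_j=-\mathcal L^{-1}(1-\zeta_j)\pi_jY_j .
\end{equation}
At order $y^m$, the map $\mathcal L^{-1}$ multiplies by $(\Omega-im\eta)^{-1}$, which turns Hermitian symbols into anti-Hermitian ones. The order $m$ of $Q_j$ involves only lower orders of $B_j$. So \eqref{eq:hom} has a unique solution, and it is regular, admissible and slow. The new perturbation is
\[
\mathcal LB_j+Y_j=V_{j+1}+W_j',\qquad V_{j+1}:=\zeta_j\pi_jY_j,\qquad W_j':=(1-\pi_j)Y_j .
\]
Only $V_{j+1}$ enters the next step. Let $W_j$ be the conjugate of $W_j'$ by $e^{B_{j+1}}\cdots e^{B_J}$, truncated at order $n$, and let $V_*=V_{J+1}$. This gives \eqref{eq:nf}.

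\medskip\noindent\underline{Norms.}
Put $u_j=\|V_j\|_{\ell_j}/\eps_j$, and suppose that $Pu_j$ is small. By induction on the order in $y$, \eqref{eq:bracket} and Lemma~\ref{lem:scal} with $i=j$ give
\[
\|Y_j\|_{\ell_j}\le2u_j\eps_j,\qquad\|B_j\|_{\ell_j}\le Pu_j,\qquad\|Q_j\|_{\ell_j}\le Pu_j^2\eps_j\le u_j\eps_j .
\]
For $i<j$ we have $\zeta_i\pi_i=1$ on the support of $\zeta_j\pi_j$. Therefore
\[
V_{j+1}=\zeta_j\pi_j(V_0+Q_0+\dots+Q_j).
\]
We apply Lemma~\ref{lem:scal} once to each summand, and obtain
\[
u_{j+1}\le P\Big(u_0+\sum_{i\le j}u_i^2\Big).
\]
As $u_0\le Py_0$ and $J\le n$, induction gives $u_j\le Py_0$ for all $j\le J+1$, with $P$ independent of $j$. The stated bounds follow. The bound on $\mu$ holds because the subtracted constants obey the same estimates as the brackets. Note that $V_*\ne0$ only if $2\eta<\delta^6$, and then $\eps_J\le\delta^6$.

\medskip\noindent\underline{Balance.}
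On the support of $V_j$ we have $|\Omega|\le4\eps_j$, and frequencies add in brackets. So $|\Omega|\le4m\eps_j$ at order $m$ of $Y_j$ and $B_j$. On the support of $1-\pi_j$, some leg has $|\xi|\ge K\eps_j$. Thus at order $m$ of $W_j'$,
\begin{equation}\label{eq:bal}
\min\{E^+,E^-\}\ge(K-4m)\eps_j .
\end{equation}
Consider a Wick term of a product $XB$, where $B$ is a term of order $m'$ of a later generator. All factors $c^*$ of $X$ survive, so $E^+\ge E^+(X)$. The factors $c$ of $X$ can only be contracted with factors $c^*$ of $B$, so
\[
E^-\ge E^-(X)-E^+(B)+E^-(B)\ge E^-(X)-4m'\eps_j .
\]
The product $BX$ is symmetric. Hence \eqref{eq:bal} also holds for $W_j$. Its right side is at least $4n\eps_j$ and there are at most $2n+2$ legs, so $W_j$ is $\eps_j$-balanced.
\end{proof}

The next lemma turns identities between truncated series into operator estimates.

\begin{lemma}[Truncation]\label{lem:trunc}
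Let $X$ be regular and $0\le y\le g$. Then $\|[UXU^*]_n\|\le2\|X\|$. If $X$ is odd, then
\[
\big\|UXU^*-[UXU^*]_n\big\|_\op\le(y/g)^2\delta^{62}\|X\| .
\]
If $X$ is even, Hermitian and conserves momentum, the same bound holds on the $N$-particle sector with an extra factor $N$. The roles of $U$ and $U^*$ may be exchanged.
\end{lemma}

\begin{proof}
For a single generator $B$, put $X_s=[e^{sB}Xe^{-sB}]_n$. Lemma~\ref{lem:comm} gives $\|X_s\|\le e^{\|B\|}\|X\|$ for $0\le s\le1$. Since $\partial_sX_s=\big[[B,X_s]\big]_n$,
\[
e^BXe^{-B}-X_1=\int_0^1e^{(1-s)B}\Big([B,X_s]-\big[[B,X_s]\big]_n\Big)e^{-(1-s)B}\,\di s .
\]
The middle factor contains only the orders $n+1,\dots,2n$. By Lemmas~\ref{lem:comm} and~\ref{lem:op}, its operator norm is at most $(y/y_0)^{n+1}\|B\|\|X_s\|$, times $PL^3$ in the even case. Now iterate over $j$. We conclude using $\sum_j\|B_j\|\le\frac12$, $(y/y_0)^{n+1}\le(y/g)^2\delta^{69}$ and $L^3\le C\delta^{-3}N$.
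\end{proof}

In this lemma $H_0$ counts as an operator of norm $P$, since only its slow part fails to commute with $U$.

\subsection{An Almost Monotone Energy}

Define
\[
G=\big[-i(DU)U^*\big]_n,\qquad A=H(y)+\eta G .
\]
From $(De^B)e^{-B}=\int_0^1e^{sB}(DB)e^{-sB}\di s$ we get $\|G\|\le Py_0\le\frac12$. Put $\eps_*=\delta^{60}$ if $\eta\ge\delta^3$, and $\eps_*=\delta^6$ otherwise.

\begin{proposition}\label{prop:energy}
For $0<y\le g$, on the $N$-particle sector,
\begin{align}
U^*AU&\ge E(y)+\tfrac12H_0+yV^f-(y/g)\,\eps_*N,\label{eq:low}\\
\langle A\rangle_{\Psi(t)}&\le E(y)+(y/g)^2\eps_*N.\label{eq:up}
\end{align}
\end{proposition}

\begin{proof}
Lemma~\ref{lem:op}(b) and $\eps_j\cN_{>\eps_j}\le H_0$ give
\begin{equation}\label{eq:rel}
\pm W\le\tfrac14H_0,\qquad\pm(D-1)W\le\tfrac14H_0 .
\end{equation}
By definition $H^c+\eta G=[U\widetilde HU^*]_n$. By Lemma~\ref{lem:fast}, $yV^h\ge yV^f-\frac14\cN_f$, and the right side commutes with $U$. Thus \eqref{eq:low} follows from Lemma~\ref{lem:trunc}, from \eqref{eq:rel}, and from Lemma~\ref{lem:op}(c) applied to $V_*+r_L$.

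For \eqref{eq:up}, put $\mathcal E=\langle A\rangle_{\Psi(t)}-E(y)$. The Schr\"odinger equation gives
\[
(D-1)\mathcal E=\big\langle(D-1)A+i[H,G]\big\rangle_{\Psi(t)}-(D-1)E .
\]
The unbounded term $yV^h$ is linear in $y$, so it is annihilated by $D-1$. Differentiating the formal series $U\widetilde HU^*$ and truncating, we find
\[
(D-1)(H^c+\eta G)+i[H^c,G]=\big[U\big((D-1)\widetilde H\big)U^*\big]_n+iy^{n+1}[V^c,G_n],
\]
where $G_n$ is the coefficient of $y^n$. The last term is estimated like the remainder in Lemma~\ref{lem:trunc}. The term $(D-1)(V_*+r_L)$ starts at order $y^2$. With $\phi=U^*\Psi(t)$ we obtain
\[
(D-1)\mathcal E\le\big\langle-H_0+(D-1)W\big\rangle_\phi+y\big\langle i[V^h,G]\big\rangle_{\Psi(t)}+(y/g)^2\eps_*N .
\]
Lemma~\ref{lem:op}(a) gives $\|[\rho_m(v_x),G]\|_\op\le P$. By \eqref{eq:fast} it follows that $\pm iy[V^h,G]\le\frac14\cN_f$. Also $\langle\cN_f\rangle_{\Psi(t)}=\langle\cN_f\rangle_\phi\le\langle H_0\rangle_\phi$. Together with \eqref{eq:rel}, this shows
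\[
\partial_y(\mathcal E/y)=y^{-2}(D-1)\mathcal E\le g^{-2}\eps_*N .
\]
Taking the expectation of \eqref{eq:nf} in $\FS$ at first order gives $E'(0)=\langle V+\eta G_1\rangle_{\FS}$. Since $\langle H_0\rangle_{\Psi(t)}=O(y^2)$ at fixed $L$, we have $\mathcal E/y\to0$ as $y\to0$. Integration proves \eqref{eq:up}.
\end{proof}

\subsection{Proof of the Adiabatic Theorem and of Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
Set $y=g$. Up to a constant, $G$ has operator norm at most $N/2$ by Lemma~\ref{lem:op}(c). So for any normalized $N$-particle state $\Phi$, Proposition~\ref{prop:energy} yields
\begin{equation}\label{eq:master}
\tfrac12\langle H_0\rangle_{U^*\Phi}+\langle H\rangle_{\Psi_\eta}-\langle H\rangle_\Phi\le(\eta+\delta^5)N .
\end{equation}
Choosing a ground state for $\Phi$ proves \eqref{eq:energy}.

Now let $U$ be the unitary constructed for the rate $\delta^3$, and let $\Phi$ be as in Corollary~\ref{cor}. By \eqref{eq:master}, $\langle H_0\rangle_{U^*\Phi}\le C\kF^2(\gamma+\delta)N$. For $0<\eps\le\kF^2$ we have $\cN\le H_0/\eps+CN\eps/\kF^2$. Optimizing in $\eps$, and recalling $\cN\le2N$, we get
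\[
\langle\cN\rangle_{U^*\Phi}\le C(\gamma+\delta)^{1/2}N .
\]
Let $X=\sum h_{k,\sigma}n^{\rm exc}_{k,\sigma}$ with $-1\le h_{k,\sigma}\le1$. By Lemma~\ref{lem:trunc} and \eqref{eq:par}, $U^*XU=X+\text{const}+X'$ up to an error of operator norm $\delta N$, where $X'$ is normal ordered and $\|X'\|\le1$. Apply Lemma~\ref{lem:op}(c) to $X'$, use $\pm X\le\cN$, and take the supremum over $h$. This gives
\begin{equation}\label{eq:close}
\sum_{k,\sigma}\big|\langle n^{\rm exc}_{k,\sigma}\rangle_\Phi-\|c_{k,\sigma}U\FS\|^2\big|\le C(\gamma+\delta)^{1/4}N .
\end{equation}
Using this for $\Phi=\Psi_\eta$ and for $\Phi=\Psi_{\rm gs}$ proves \eqref{eq:L1}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{eq:close} it suffices to consider the state $U\FS$. Let $B'=\sum_jB_j'(0)$. Lemmas~\ref{lem:trunc} and~\ref{lem:op}(a) and \eqref{eq:par} give, uniformly in $k$,
\[
\|c_kU\FS\|=g\|c_kB'\FS\|+O(g^{2-\kappa/2}).
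\]
Here $V_*=0$, and $W$ has no term of the form $c^*c^*c^*c^*$. So by the first order of \eqref{eq:nf}, the part of $B'$ of this form is $-(\Omega-i\delta^3)^{-1}$ times that of $V$. Summing over spins, we find that $(2\pi/L)^3g^2\sum h(k)\|c_{k,\sigma}B'\FS\|^2$ converges to $n_h^{(2)}$ with the denominator $\Omega^2$ replaced by $\Omega^2+\delta^6$.

We use two bounds from \cite[Lemmas A.1 and A.2]{BGLL26}, rescaled by $\kF$. Over the domain in the definition of $n_h^{(2)}$,
\[
\int\Omega^{-3}\le C\kF^3,\qquad\int\big(|h(r+p)|+|h(r)|\big)\Omega^{-2}\le C\kF^2\|h\|_1 .
\]
By the first, removing $\delta^6$ costs at most $C\delta^3\kF^3\|h\|_\infty$. By the second and the Cauchy--Schwarz inequality, the error $O(g^{2-\kappa/2})$ contributes at most $C(g^{3-\kappa/2}\kF+g^{4-\kappa})\|h\|_1$.
\end{proof}

\subsection{Proof of the Jump}

The bounds obtained so far are proportional to the volume, so they say nothing about a single mode. We now show that the dressed operator $Uc_kU^*$ nearly annihilates $\Psi(t)$ for each individual $k$ near the Fermi sphere.

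\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Since $\eta\ge\delta^3$, we have $V_*=0$, $\eps_J\ge\delta^3$ and $\frac12\le\ell_J\le2\delta^{-3}$. For $\phi=U^*\Psi(t)$, Proposition~\ref{prop:energy} gives
\begin{equation}\label{eq:small}
\langle H_0\rangle_\phi+g\langle V^f\rangle_\phi\le6\delta^{60}N\le C\delta^{60}L^3 .
\end{equation}
Fix $k$ with $|\xi(k)|\le\eta$, and put $\alpha=[Uc_kU^*]_n$. By \eqref{eq:nf},
\[
[\widetilde H,c_k]=-\omega c_k+[W+r_L,c_k],\qquad\omega=|\xi(k)|\pm\mu(y)\in\mathbb R .
\]
Modulo $y^{n+1}$ we have $\eta D\alpha+i[H^c,\alpha]=iU[\widetilde H,c_k]U^*$. We estimate the higher orders by Lemmas~\ref{lem:op}(a) and~\ref{lem:trunc}. In operator norm and uniformly in $k$, this gives
\[
\eta D\alpha+i[H^c,\alpha]+i\omega\alpha=iU[W,c_k]U^*+O\big((y/g)\delta^{60}\big).
\]
The operator $H+\omega$ is self-adjoint, and $\alpha\Psi(t)\to c_k\FS=0$ as $t\to-\infty$. Hence Duhamel's formula yields
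\begin{equation}\label{eq:duh}
\|\alpha\Psi_\eta\|\le\int_{-\infty}^0\Big(\|[W,c_k]\phi\|+y\|[V^h,\alpha]\Psi(t)\|+C(y/g)\delta^{60}\Big)\di t .
\end{equation}

\noindent\underline{The first term.}
As $|\xi(k)|\le\eps_J$, the odd operator $[W,c_k]$ is still $\eps_J$-balanced. Its tensors are those of $W$ with one momentum fixed. Lemmas~\ref{lem:op}(d) and~\ref{lem:loc}(b), together with \eqref{eq:small}, give
\[
\|[W,c_k]\phi\|\le P\frac yg\Big(\frac{\ell_J}L\Big)^{3/2}\Big(\frac{\langle H_0\rangle_\phi}{\eps_J}\Big)^{1/2}\le P\frac yg\,\delta^{24}.
\]

\noindent\underline{The second term.}
We claim that
\begin{equation}\label{eq:claim}
\|[\rho_m(f),\alpha]\|_\op\le P(\ell_J/L)^{3/2}\|f\|_2 .
\end{equation}
Regard $k$ as an extra leg of $\alpha$ which is never contracted. Then $\alpha$ is given by symbols that converge in $C^\infty$. By the proof of \eqref{eq:bracket}, their limit has $\|\cdot\|_{\ell_J}\le P$. Regard $\rho_m$ as a symbol with three legs, one of which is paired with $f$. It has $\|\cdot\|_{\ell_J}\le P$ by \eqref{eq:prod}.

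In the commutator, consider those $(R,S)$ for which $R$ consists of the $k$-leg and the $f$-leg. These legs lie in different factors. So Lemma~\ref{lem:contr}(b), for arbitrary degrees, and Lemma~\ref{lem:contr}(c) bound the weighted sum of these norms by $P$, derivatives included. Fixing $k$ gains the factor $(\ell_J/L)^{3/2}$ by Lemma~\ref{lem:loc}(b). Then \eqref{eq:dec} and Lemma~\ref{lem:contr}(a), with the $f$-leg as the first leg, prove \eqref{eq:claim}.

By \eqref{eq:fast}, we have to bound $\int\rho_F(x)[\rho_m(v_x),\alpha]\,\di x$ for $F=\chi_f$ and $F=\chi_c\chi_f$. The two factors act on disjoint sets of modes. Second quantize the isometry $u\mapsto(Fu,\sqrt{1-F^2}\,u)$ from the fast modes into $\mathfrak h\oplus\mathfrak h$. This represents $\rho_F(x)$ as a compression of the density $\sum_j\delta(x-x_j)$ of the first species. So we can apply \eqref{eq:claim} with $f=\sum_jv_{x_j}$.

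Divide $\Lambda$ into cubes $Q$ of a fixed small size, so that $v(x-x')\ge v(0)/2$ within each cube. Let $n_Q$ be the number of points $x_j$ in $Q$. Since $v\ge0$ decays rapidly,
\[
\Big\|\sum_jv_{x_j}\Big\|_2^2\le C\sum_Qn_Q^2\le C\Big(\sum_Qn_Q+\sum_{i<j}v(x_i-x_j)\Big).
\]
The expectation of the right side is at most $C\langle\cN_f+V_F\rangle_{\Psi(t)}\le P\langle\cN_f+V^f\rangle_\phi$. By \eqref{eq:small}, we conclude that $y\|[V^h,\alpha]\Psi(t)\|\le P(y/g)\delta^{24}$.

\medskip\noindent\underline{Conclusion.}
We have $\int_{-\infty}^0(y/g)\,\di t=\eta^{-1}\le\delta^{-3}$, so \eqref{eq:duh} gives $\|\alpha\Psi_\eta\|\le\delta^{20}$. Also $\|\alpha(g)-c_k\|_\op\le Pg/y_0$ by Lemmas~\ref{lem:trunc} and~\ref{lem:op}(a). By \eqref{eq:par},
\[
\langle n^{\rm exc}_{k,\sigma}\rangle_{\Psi_\eta}=\|c_{k,\sigma}\Psi_\eta\|^2\le\big(g^{1-\kappa/4}+\delta^{20}\big)^2\le g^{2-\kappa}
\]
for small $g$, uniformly in $k$. This is \eqref{eq:jump}.
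\end{proof}

\end{document}
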